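\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\def\R{\mathbb R}
\def\T{\mathcal T}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\S{\mathcal S}
\def\dt{\delta t}
\def\ep{\varepsilon}
\def\vinf{v^\infty}
\def\uinf{u^\infty}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Long time behavior of field-road reaction networks: a finite volume scheme and a mesh-independent global attractor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study a TPFA finite volume scheme for several species that diffuse in a field and on a road, pass from one to the other, and react by mass-action kinetics of any order. The network is only assumed to be complex balanced. It may thus have boundary equilibria, at which the entropy is positive and its dissipation vanishes. We prove that the entropy of every discrete solution nevertheless decays exponentially. The rate is independent of the mesh and of the (small) time step, and it is polynomial in the initial size of the scarcest species. No mesh regularity and no $L^\infty$ bound are required. The proof follows the solution by a chain of bounded solutions that satisfy a Harnack inequality. A capacity estimate shows that the entropy pays for the errors.
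\end{abstract}

\section{Introduction}

Roads, rivers and other corridors let individuals travel much faster than they do in the surrounding territory. The field-road model of Berestycki, Roquejoffre and Rossi \cite{BRR} describes this by two diffusion equations, one in a domain and one on a part of its boundary, coupled by exchange terms. The same structure appears in cell biology, under the name of volume-surface systems \cite{FLT,EFPT}. In most applications several species interact, and one asks which state is eventually reached, and how soon. A simulation can answer only if the scheme relaxes on a time scale that does not deteriorate when the mesh is refined.

Alfaro and Chainais-Hillairet \cite{AC} proved that a two-point flux approximation (TPFA) scheme has this property for one species and no reaction. The continuous problem with nonlinear exchanges is studied in \cite{FLT,ACN}. Here we establish the property for all complex balanced reaction networks, including those that have steady-states in which some species are extinct.

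\subsection{The continuous field-road model with reactions}

The road is a bounded open convex polytope $\omega\subset\R^{N-1}$, $N\ge2$, and the field is $\Omega=\omega\times(0,L)$. The densities $v_i(t,x,y)$ and $u_i(t,x)$ of the species $i=1,\dots,I$ solve
\begin{equation}\label{syst}
\left\{\begin{array}{ll}
\partial_tv_i=d_i\Delta v_i+F_i^\Omega(v)&\text{in }\Omega,\\[2pt]
-d_i\partial_yv_i|_{y=0}=\mu_iu_i-\nu_iv_i|_{y=0}&\text{on }\omega,\\[2pt]
\partial_tu_i=D_i\Delta u_i+\nu_iv_i|_{y=0}-\mu_iu_i+F_i^\omega(u)&\text{on }\omega,
\end{array}\right.
\end{equation}
with no flux through the remaining boundaries. The constants $d_i,D_i,\mu_i,\nu_i$ are positive and otherwise arbitrary. The network is a finite set of reactions $\alpha\to\beta$ between distinct \emph{complexes} $\alpha,\beta\in\mathbb N^I$, and
\[
F^U(z)=\sum_{\alpha\to\beta}k^U_{\alpha\beta}\,z^\alpha(\beta-\alpha),\qquad z^\alpha=\prod_iz_i^{\alpha_i},\qquad U\in\{\Omega,\omega\}.
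\]
For each reaction, the rates $k^\Omega_{\alpha\beta},k^\omega_{\alpha\beta}$ are nonnegative and not both zero. We denote by $\S$ the span of the vectors $\beta-\alpha$, and by $p\ge1$ an upper bound for $\sum_i\alpha_i$ over all complexes.

The system is \emph{complex balanced} if there are $v^*,u^*\in(0,\infty)^I$ such that $\nu_iv_i^*=\mu_iu_i^*$ for all $i$ and, for every complex $\alpha$,
\begin{equation}\label{balance}
\sum_\beta k^\Omega_{\alpha\beta}(v^*)^\alpha=\sum_\beta k^\Omega_{\beta\alpha}(v^*)^\beta,\qquad
\sum_\beta k^\omega_{\alpha\beta}(u^*)^\alpha=\sum_\beta k^\omega_{\beta\alpha}(u^*)^\beta .
\end{equation}
If nothing reacts on the road, this is the classical condition of Horn and Jackson \cite{HJ}, which contains detailed balance. It implies that the network is \emph{weakly reversible}: each reaction lies on a directed cycle.

The vector $X$ of total masses $X_i=\int_\Omega v_i+\int_\omega u_i$ moves parallel to $\S$. For $\ell\in\S^\perp$, the state $(v_i^*e^{\ell_i},u_i^*e^{\ell_i})_i$ is again balanced. If the initial masses $X_i^0$ are positive, exactly one of these states has its masses in $X^0+\S$: it is found by minimizing the strictly convex and coercive function $\sum_i(X_i^*e^{\ell_i}-X_i^0\ell_i)$ over $\S^\perp$. We call it the \emph{selected steady-state} and denote it by $(\vinf,\uinf)$.

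The class $X^0+\S$ may also contain \emph{boundary equilibria}, in which some species vanish. The simplest example is the logistic term of \cite{BRR}, which is the network $\mathsf A\rightleftharpoons2\mathsf A$. For reaction-diffusion systems in one domain and without such equilibria, exponential convergence is proved in \cite{MHM,DFT,FT}; the last paper covers all the renormalized solutions of Fischer \cite{F15,F17}. Mesh-independent rates were obtained by Glitzky \cite{Gli} for reversible reactions on a class of Voronoi meshes, and in \cite{EFPT,AC} for linear volume-surface systems. These results rest on an inequality $\D\ge\Lambda\H$ between the dissipation and the entropy, which is false as soon as there is a boundary equilibrium. In that case, convergence is proved for particular networks \cite{DFT,CJPT}, or under an assumption on the trajectory \cite{FT}.

For ordinary differential equations, the claim that boundary equilibria attract no positive solution is the Global Attractor Conjecture. A proof was proposed by Craciun \cite{Cra}, and the preprints \cite{O1,O2} prove the stronger persistence and permanence conjectures. These results apply to a space discretization of \eqref{syst} on one fixed mesh. However, the number of unknowns and the rate constants both diverge under refinement, so that they give no uniform bound on the time of convergence.

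\subsection{The TPFA finite volume scheme}

\noindent{\bf Meshes and notations.} We use the meshes of \cite{AC}. The families $\T_\Omega$ and $\T_\omega$ are partitions of $\Omega$ and $\omega$ into convex polytopes $K$, of measure $m_K$, with an interior point $x_K$. They are admissible in the sense of \cite{EGH}: if $K$ and $K'$ share a face $\sigma=K|K'$, then $x_{K'}-x_K$ is orthogonal to $\sigma$. They are compatible: the cells $K^*\in\T_\omega$ are the faces of field cells $K$ that lie on the road, which we write $\sigma=K|K^*$. We put $\tau_\sigma=m_\sigma/d_\sigma$, where $m_\sigma$ is the measure of $\sigma$ (equal to $1$ for a point), and $d_\sigma$ is $|x_K-x_{K'}|$, or the distance from $x_K$ to the road if $\sigma=K|K^*$. Nothing else is assumed on the meshes.

\medskip\noindent{\bf The scheme.} The initial values are the cell averages of nonnegative data, in which each species has positive total mass. We add implicit reaction terms to the scheme of \cite{AC}. For each $i$, and omitting this index on the left,
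\begin{equation}\label{scheme}
\begin{aligned}
&m_K\frac{v_K^n-v_K^{n-1}}{\dt}+d\!\!\sum_{\sigma=K|K'}\!\!\tau_\sigma(v_K^n-v_{K'}^n)+d\!\!\sum_{\sigma=K|K^*}\!\!\tau_\sigma(v_K^n-v_{K^*}^n)=m_KF_i^\Omega(v_K^n),\\
&-d\,\tau_\sigma(v_K^n-v_{K^*}^n)=m_{K^*}(\mu u_{K^*}^n-\nu v_{K^*}^n)\qquad\text{for }\sigma=K|K^*,\\
&m_{K^*}\Big(\frac{u_{K^*}^n-u_{K^*}^{n-1}}{\dt}+\mu u_{K^*}^n-\nu v_{K^*}^n\Big)+D\!\!\!\sum_{\sigma=K^*|K'^*}\!\!\!\tau_\sigma(u_{K^*}^n-u_{K'^*}^n)=m_{K^*}F_i^\omega(u_{K^*}^n).
\end{aligned}
\end{equation}
By a solution we always mean a nonnegative one. Uniqueness is not needed.

\subsection{Main results and organization of the paper}

Our main result is Theorem \ref{th:decay}. For every complex balanced system and all bounded initial data as above, there are $\Lambda,\delta_0>0$ such that the entropy relative to the selected steady-state satisfies
\[
\H^n\le(1+\Lambda\dt)^{-n}\H^0\qquad\text{for all meshes, all }\dt\le\delta_0\text{ and all }n\ge0.
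\]
The dependence of $\Lambda$ on the scarcest species is polynomial, and the eventual rate depends on the data only through the selected steady-state. The heart of the matter is Theorem \ref{th:pers}, which bounds all total masses from below, uniformly in time and in the mesh. Along the way we prove a mesh-independent Harnack inequality for bounded solutions of arbitrary mass-action systems (Proposition \ref{prop:harnack}). It yields persistence for weakly reversible networks that have no entropy (Theorem \ref{th:wr}).

The difficulty is that the masses do not solve a closed system. The entropy does not control the reaction rates, and a rare species could be destroyed in the cells where another one is very large. We show that the total \emph{relative} loss caused by such cells is bounded by the initial entropy.

In contrast with the linear case, we need $\dt\le\delta_0$, although $\delta_0$ does not depend on the mesh. We do not treat nonlinear exchanges, and we do not study the convergence of the scheme as the mesh size tends to zero.

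Section \ref{s:long} states the results and reduces them to Theorem \ref{th:pers}. Section \ref{s:ode} contains a finite dimensional estimate, Section \ref{s:bounded} deals with bounded solutions, and Section \ref{s:pers} proves Theorem \ref{th:pers}.

\section{Long time behavior of the TPFA scheme}\label{s:long}

The constants $c,C>0$ depend on the system \eqref{syst}, on $(\vinf,\uinf)$, and on the parameters that are declared fixed. They never depend on the meshes, on $\dt$, or on the number $\eta$ introduced below. Inequalities between vectors, minima $\wedge$ and maxima $\vee$ are understood componentwise.

\subsection{Preliminary results}

In the spirit of the thickened road of \cite{AC}, we view $\T=\T_\Omega\cup\T_\omega$ as one graph. Its edges are the interior faces of both meshes and the \emph{exchange edges} $K|K^*$. From now on $K,K'$ denote cells of either kind. Let $\rho_{i,K}$ be $\vinf_i$ in the field and $\uinf_i$ on the road, and let $f_{i,K}$ be the density of species $i$ in $K$ divided by $\rho_{i,K}$. We eliminate $v_{K^*}$ by the second line of \eqref{scheme} and obtain
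\begin{equation}\label{graph}
\frac{f_i^n-f_i^{n-1}}{\dt}+A_if_i^n=G_i(f^n),\qquad (A_ig)_K=\frac1{\rho_{i,K}m_K}\sum_{K'}\tau_{i,KK'}(g_K-g_{K'}).
\end{equation}
The symmetric weight $\tau_{i,KK'}$ is $d_i\vinf_i\tau_\sigma$ inside the field, $D_i\uinf_i\tau_\sigma$ inside the road, and $\vinf_im_{K^*}/(d_\sigma/d_i+1/\nu_i)$ on an exchange edge. Since $d_\sigma\le L$,
\begin{equation}\label{weights}
\tau_{i,KK'}\le C\tau_{j,KK'}\quad\text{on all edges},\qquad c\,m_{K^*}\le\tau_{i,KK^*}\le Cm_{K^*}\quad\text{on exchange edges}.
\end{equation}
The reaction term is
\[
G_i(f)=\frac1{\rho_i}\sum_{\alpha\to\beta}k_{\alpha\beta}f^\alpha(\beta_i-\alpha_i)=P_i(f)-f_iQ_i(f),
\]
where $k_{\alpha\beta}$ equals $k^\Omega_{\alpha\beta}(\vinf)^\alpha$ in the field and $k^\omega_{\alpha\beta}(\uinf)^\alpha$ on the road. The polynomial $P_i$ collects the terms with $\beta_i>\alpha_i$, in which case we say that $\alpha$ \emph{produces} $i$. Both $P_i$ and $Q_i$ have nonnegative coefficients. We write
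\[
\int g=\sum_Km_Kg_K,\qquad m(\mathcal U)=\int\mathbf 1_{\mathcal U},\qquad \langle g\rangle_i=\frac{\int\rho_ig}{\int\rho_i},\qquad |g|_i^2=\sum_{K|K'}\tau_{i,KK'}(g_K-g_{K'})^2,
\]
and $\langle f\rangle=(\langle f_i\rangle_i)_i$. We denote by $\med g$ a median of $g$ for the measure $m$. The masses $X^n_i=\int\rho_if_i^n$ satisfy
\begin{equation}\label{mass}
X^n-X^{n-1}=\dt\sum_{\alpha\to\beta}\Big(\int k_{\alpha\beta}(f^n)^\alpha\Big)(\beta-\alpha)\in\S.
\end{equation}

\begin{lemma}[Functional inequalities]\label{lem:func}
For each $i$ and each $g:\T\to[0,\infty)$,
\begin{equation}\label{PW}
\int(g-\langle g\rangle_i)^2\le C|g|_i^2,\qquad\int\rho_i\,g\log\frac g{\langle g\rangle_i}\le C|\sqrt g|_i^2.
\end{equation}
There is $T_0\ge1$ such that, for $0<\delta\le1/(N+1)$, the Markov operator $S=(1+\delta A_i)^{-1}$ satisfies
\begin{equation}\label{kernel}
S^ng\le C\big(1+(n\delta)^{-N}\big)\langle g\rangle_i\ \text{ if }n>N,\qquad S^ng\ge\tfrac12\langle g\rangle_i\ \text{ if }n\delta\ge T_0/2.
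\end{equation}
\end{lemma}

\begin{proof}
We view $g$ as a piecewise constant function on $U=\Omega$ or $\omega$, and use the path argument of \cite{EGH}. Given a vector $z\ne0$, let $c_\sigma=|n_\sigma\cdot z|/|z|$. Along almost every segment $[Y,Y+z]\subset U$, the numbers $d_\sigma c_\sigma$ of the faces that are crossed are the successive increments of $x_K\cdot z/|z|$. Their sum is thus at most $\diam U$. A given face is crossed for a set of $Y$ of measure at most $m_\sigma c_\sigma|z|$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{transl}
\int_{U\cap(U-z)}\big(g(Y+z)-g(Y)\big)^2dY\le C|z|\,|g|_i^2 .
\end{equation}
Integrating in $z$ yields the Poincar\'e inequality in $\Omega$ and in $\omega$. The same argument on vertical segments bounds $\int_\Omega(g(x,y)-g(x,0^+))^2$ by $C|g|_i^2$, and \eqref{weights} then controls the difference between the averages of $g$ on $\Omega$ and on $\omega$. This proves the first inequality in \eqref{PW}, which is the Poincar\'e-Wirtinger inequality of \cite{AC}.

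For $0<r\le1$, let $g_r(Y)$ be the average of $g$ on $U\cap B(Y,r)$. By convexity this set has measure at least $cr^{\dim U}$. Hence $\|g_r\|_2^2\le Cr^{-N}\|g\|_1^2$, while $\|g-g_r\|_2^2\le Cr|g|_i^2$ by \eqref{transl}. We add the two compartments and optimize in $r$, to get
\[
\|g\|_2^{2+2/N}\le C\big(|g|_i^2+\|g\|_2^2\big)\|g\|_1^{2/N}.
\]
We now use two classical facts on symmetric Markov semigroups. First, this Nash inequality implies $\|e^{-tA_i}\|_{1\to\infty}\le C(1+t^{-N})$, see \cite{CKS}. Second, a spectral gap and a bound on $\|e^{-A_i}\|_{2\to\infty}$ imply the logarithmic Sobolev inequality in \eqref{PW}, with a constant that depends only on these two quantities, see \cite{DS}.

The first bound in \eqref{kernel} follows from $S^n=\frac1{(n-1)!}\int_0^\infty e^{-s\delta A_i}s^{n-1}e^{-s}ds$. Finally, let $\Pi g=\langle g\rangle_i$ and $n_1=\lceil1/\delta\rceil$. The factorization $S^n-\Pi=S^{n_1}(S^{n-2n_1}-\Pi)S^{n_1}$ and the spectral gap give $\|S^n-\Pi\|_{1\to\infty}\le Ce^{-cn\delta}$ for $n\ge2n_1$, whence the second bound.
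\end{proof}

\subsection{Exponential decay of discrete relative entropy}

We define the entropy by
\[
\H^n=\sum_Km_K\Phi_K(f_K^n),\qquad\Phi_K(z)=\sum_i\rho_{i,K}(z_i\log z_i-z_i+1).
\]
We also put $\phi(s,s')=s\log(s/s')-s+s'$ and $e_{i,KK'}=(f_{i,K}-f_{i,K'})\log(f_{i,K}/f_{i,K'})$. Recall that $\phi(s,s')\ge(\sqrt s-\sqrt{s'})^2$ and $e_{i,KK'}\ge4(\sqrt{f_{i,K}}-\sqrt{f_{i,K'}})^2$.

\begin{proposition}[Existence and entropy dissipation]
The scheme has a solution. Every solution is positive for $n\ge1$ and satisfies $\H^{n-1}-\H^n=\dt\,\D^n$, where
\begin{equation}\label{diss}
\D^n=\frac1{\dt}\sum_i\int\rho_i\,\phi(f_i^{n-1},f_i^n)+\sum_i\sum_{K|K'}\tau_{i,KK'}e^n_{i,KK'}+\sum_{\alpha\to\beta}\int k_{\alpha\beta}\,\phi\big((f^n)^\alpha,(f^n)^\beta\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $(1+\dt A_i+\dt\,Q_i(f^n))f_i^n\ge f_i^{n-1}$, and the matrix on the left is an irreducible M-matrix. Positivity follows. By \eqref{balance}, in each cell,
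\begin{equation}\label{reac}
-\sum_i\rho_iG_i(f)\log f_i=\sum_{\alpha\to\beta}k_{\alpha\beta}\,\phi(f^\alpha,f^\beta)\ge0,
\end{equation}
and testing \eqref{graph} with $\rho_i\log f_i^n$ gives \eqref{diss}. If $f^{n-1}>0$, take $g=\log f^n$ as the unknown. The residual of \eqref{graph}, tested with $\rho g$, is at least $\dt^{-1}\sum_i\int\rho_i(e^{g_i}-f_i^{n-1})g_i$, which is positive for large $|g|$. Brouwer's theorem provides a solution. For the first step, start from $f^0+\ep$ and let $\ep\to0$; the entropy bound gives compactness.
\end{proof}

The next statement shows how the relation between $\H$ and $\D$ degenerates near the boundary equilibria.

\begin{theorem}[Relating entropy and dissipation]\label{th:EED}
Fix $E>0$. If $n\ge1$, $\H^n\le E$ and $\langle f^n\rangle\ge s$ for some $s\in(0,1]$, then $\D^n\ge c\,s^p\,\H^n$.
\end{theorem}

The main work is to keep the solution away from these equilibria.

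\begin{theorem}[Uniform persistence]\label{th:pers}
Assume that \eqref{syst} is complex balanced, and fix $E,a>0$. There are $c,q,\delta_0>0$, depending only on the system, on $(\vinf,\uinf)$, $E$ and $a$, with the following property. For all admissible and compatible meshes, all $\dt\le\delta_0$ and all $\eta\in(0,1]$, every solution with selected steady-state $(\vinf,\uinf)$ and
\begin{equation}\label{data}
\H^0\le E,\qquad m\{f_i^0\ge\eta\}\ge a\quad(1\le i\le I)
\end{equation}
satisfies $\langle f^n\rangle\ge c\,\eta^q$ for all $n\ge0$.
\end{theorem}

\begin{theorem}[Exponential decay of discrete entropy]\label{th:decay}
Under the assumptions of Theorem \ref{th:pers}, and with new constants $c,q$ of the same kind,
\[
\H^n\le(1+c\,\eta^q\dt)^{-n}\,\H^0,\qquad\forall n\ge0.
\]
Moreover there is $\Lambda_\infty>0$, depending only on the system and on $(\vinf,\uinf)$, such that $\H^n\le(1+\Lambda_\infty\dt)^{-1}\H^{n-1}$ whenever $n\dt\ge C\eta^{-q}$.
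\end{theorem}

\begin{proof}
The first claim follows from Theorems \ref{th:EED} and \ref{th:pers}. By Jensen's inequality, there is $E_0>0$ such that $\H^n\le E_0$ implies $\langle f^n\rangle\ge1/2$. This level is reached within a time $C\eta^{-q}$. We then apply Theorem \ref{th:EED} with $E=E_0$ and $s=1/2$.
\end{proof}

\begin{remark}
For given bounded initial data, \eqref{data} holds with $E,a,\eta$ independent of the mesh. Indeed $f_i^0$ has a fixed upper bound and a fixed positive mean. Since $\int|f_i^n-1|\le C\sqrt{\H^n}$, the densities converge exponentially in $L^1$, uniformly in the discretization. Hence any sequence of such discrete solutions that converges in $L^\infty(0,T;L^1)$ for every $T$ converges in $L^\infty(0,\infty;L^1)$, and its limit tends exponentially to $(\vinf,\uinf)$.
\end{remark}

\begin{remark}
Some power of $\eta$ is unavoidable. For the reaction term $v^2(1-v)$, the maximum principle shows that a population $f^0=\eta$ stays below $2\eta$ during a time of order $1/\eta$. We also note that the geometry enters the proofs only through \eqref{weights} and Lemma \ref{lem:func}. The theorems therefore hold without a road, on any convex polytope.
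\end{remark}

\subsection{Relating discrete entropy and dissipation, proof of Theorem \ref{th:EED}}

We follow the usual reduction to the averages \cite{DFT,FT}. Omit $n$ and set $z=\langle f\rangle$, $\ell=\log z$ and $w_i=(z_i-1)\int\rho_i$. Then $z\le C$, and $w\in\S$ by \eqref{mass}. We split the entropy as
\[
\H=\sum_i\int\rho_if_i\log\frac{f_i}{z_i}+\sum_i\phi(z_i,1)\int\rho_i\le C\D+w\cdot\ell,
\]
by \eqref{PW} and $\phi(z_i,1)\le(z_i-1)\log z_i$. Let $\ell_\S$ be the orthogonal projection of $\ell$ on $\S$. Since $c|w|^2\le w\cdot\ell\le|w||\ell_\S|$,
\[
w\cdot\ell\le C|\ell_\S|^2\le C\sum_{\alpha\to\beta}\big(\ell\cdot(\beta-\alpha)\big)^2\le Cs^{-p}\sum_{\alpha\to\beta}(z^{\alpha/2}-z^{\beta/2})^2 .
\]
In each cell, distinguishing whether $|\sqrt f-\sqrt z|\le1$ or not, we have
\[
(z^{\alpha/2}-z^{\beta/2})^2\le2(f^{\alpha/2}-f^{\beta/2})^2+C|\sqrt f-\sqrt z|^2.
\]
We integrate over a compartment in which the reaction takes place. The first term is controlled by \eqref{diss}. So is the second, because $\langle(\sqrt{f_i}-\sqrt{z_i})^2\rangle_i\le2\langle(\sqrt{f_i}-\langle\sqrt{f_i}\rangle_i)^2\rangle_i\le C|\sqrt{f_i}|_i^2$. \qed

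\section{A finite dimensional persistence estimate}\label{s:ode}

The device used in this section is not ours. Barriers made of flat pieces go back to Craciun \cite{Cra}. The idea of taking a minimum of finitely many affine functions, whose active slope approximates the exponents of the concentrations, is to the best of our knowledge that of \cite{O1,O2}. The theorems there are stated for constant rates. We need variable rates, jumps and implicit steps, and so we give a complete proof.

\begin{proposition}[Persistence with variable rates and jumps]\label{prop:ode}
Let the network be weakly reversible and fix $C_*\ge1$. There are $c>0$ and $q_0\ge1$ such that the following holds for all $\dt\le1$. If a finite or infinite sequence $X^n\in(0,C_*]^I$ satisfies
\[
X^n\ge e^{-\epsilon_n}X^{n-1}+\dt\sum_{\alpha\to\beta}\kappa^n_{\alpha\beta}(X^n)^\alpha(\beta-\alpha),
\]
with $\kappa^n_{\alpha\beta}\in[1/C_*,C_*]$, $\epsilon_n\ge0$ and $\sum\epsilon_n\le C_*$, then $X^n\ge c\,(1\wedge\min_iX_i^0)^{q_0}$ for all $n$.
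\end{proposition}

For $h\in(0,1)$, $t\in[0,1]$ and $Z\in(0,\infty)^d$, let $\chi^t(Z)$ be the projection of $(\log Z_j/\log h)_j$ on $[t,1]^d$. Given any function $\Gamma:[0,1]^d\to(0,\infty)$, a \emph{$(t,\Gamma)$-family} is a finite nonempty set of affine functions $Z\mapsto r\cdot Z+b(h)$ with the following properties. The slopes $r\in[t,1]^d$ do not depend on $h$, and $b(h)=o(h^t)$ as $h\to0$. There is a margin $\varsigma>0$ such that, for small $h$ and all $Z$, every member that is minimal at $Z$ satisfies $|\chi^t(Z)-r|_\infty\le\Gamma(r)-\varsigma$.

\begin{lemma}\label{lem:family}
A $(t,\Gamma)$-family exists for all $d$, $t$ and $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Fix $\Gamma$, and let $\mathcal I$ be the set of $t$ for which a family exists. It contains $1$. A family for $t$ is also a family for every $t'\ge0$ in $[t-\varsigma/2,t]$. It is therefore enough to show that $t\in\mathcal I$ whenever $t$ is the limit of a strictly decreasing sequence in $\mathcal I$.

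We construct numbers $s_d>\dots>s_1>t$ and sets $\mathcal F_J$ for $J\subset\{1,\dots,d\}$. For $|J|=d$, let $\mathcal F_J=\{t\sum_jZ_j\}$. Suppose that $\mathcal F_J$ is known for $|J|=k\ge1$. Choose $s_k\in\mathcal I$, with $s_k>t$ and $s_k<s_{k+1}$ if $k<d$, such that $s_k-t<\Gamma(r)$ for all the slopes $r$ in these sets. For $|J|=k-1$, take an $(s_k,\Gamma_J)$-family in the variables $(Z_j)_{j\notin J}$, where $\Gamma_J$ is $\Gamma$ with $r_j=t$ on $J$. It exists by induction if $k>1$, and because $s_1\in\mathcal I$ if $k=1$. Add $t\sum_{j\in J}Z_j-h^{s_k}$ to its members to obtain $\mathcal F_J$.

We claim that the union of all the $\mathcal F_J$ is a $(t,\Gamma)$-family. Its constant terms are $o(h^t)$. After subtracting $t\sum_jZ_j$, a member of $\mathcal F_J$ with $|J|=k<d$ takes the value
\begin{equation}\label{value}
\sum_{j\notin J}(r_j-t)Z_j-(1+o(1))h^{s_{k+1}},\qquad s_{k+1}-t\le r_j-t\le1,
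\end{equation}
and the value is $0$ for $k=d$. Suppose that a member of $\mathcal F_J$, $|J|=k$, is minimal at $Z$ in the union. Its value is nonpositive, so $Z_j\le Ch^{s_{k+1}}$ for $j\notin J$. For these $j$ we get $\chi_j^t=\chi_j^{s_{k+1}}+o(1)$, and minimality within $\mathcal F_J$ gives the required bound on $|\chi^t_j-r_j|$.

Now let $j\in J$. If $Z_j\le h^{s_k}/2$, then by \eqref{value} the members of $\mathcal F_{J\setminus\{j\}}$ have value at most $-(\frac12+o(1))h^{s_k}$. Our member has value at least $-o(h^{s_k})$, a contradiction. Hence $0\le\chi_j^t-t\le s_k-t+o(1)$. All the $o(1)$ are uniform in $Z$, and there are finitely many slopes, so a positive margin remains.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ode}]
Replacing $X^n$ by $e^{\epsilon_1+\dots+\epsilon_n}X^n$ and enlarging $C_*$, we may assume $\epsilon_n=0$. For $r\in[0,1]^I$, let $g(r)$ be the smallest positive number among $1$, $|r|_\infty$ and the $r\cdot(\alpha-\alpha')$, where $\alpha,\alpha'$ are complexes. Take a $(0,\Gamma)$-family with $\Gamma=g/(4p)$. Let $\Psi$ be its minimum, and $g_*$ the least value of $g$ on its slopes.

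Let $h$ be small, $Z\in[h,C_*]^I$, and let $r$ be the slope of a member minimal at $Z$. If $r\cdot\alpha>r\cdot\alpha'$, then $\chi^0(Z)\cdot(\alpha-\alpha')\ge g_*/2$, and so $Z^\alpha\le Ch^{g_*/2}Z^{\alpha'}$. Consider a reaction $\alpha\to\beta$ with $r\cdot\beta<r\cdot\alpha$. A directed path from $\beta$ to $\alpha$ contains a reaction $\alpha'\to\beta'$ with $r\cdot\alpha'\le r\cdot\beta<r\cdot\beta'$. Thus $Z^\alpha\le Ch^{g_*/2}Z^{\alpha'}$ and $r\cdot(\beta'-\alpha')\ge g_*$. Each negative term in the following sum is therefore negligible with respect to a positive one, and for $h\le h_0$,
\begin{equation}\label{inward}
\sum_{\alpha\to\beta}\kappa^n_{\alpha\beta}Z^\alpha\,r\cdot(\beta-\alpha)\ge0 .
\end{equation}

Take $h=h_0\wedge(\min_iX_i^0)^{2/g_*}$. Then $|\chi^0(X^0)|_\infty\le g_*/2$, so a member minimal at $X^0$ has slope $0$. It is a constant $b_0$, and $\Psi\le b_0$ everywhere. At any point where $\Psi=b_0$ this member is minimal, so that all coordinates are at least $h^{1/4}$.

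Suppose that $\Psi(X^{n-1})=b_0$. Then $X^n\ge X^{n-1}/(1+C\dt)\ge h$, if $h_0$ is small. Let $r\cdot Z+b$ be minimal at $X^n$. By \eqref{inward} and $r\ge0$,
\[
\Psi(X^n)=r\cdot X^n+b\ge r\cdot X^{n-1}+b\ge b_0 .
\]
By induction, $X^n\ge h^{1/4}$ for all $n$.
\end{proof}

\section{Long time behavior of bounded solutions}\label{s:bounded}

Complex balance is not used in this section, and $(\vinf,\uinf)$ may be any positive state with $\nu_i\vinf_i=\mu_i\uinf_i$. From now on we write $f(t)$ for $f^n$ when $t=n\dt$. All times and durations are multiples of $\dt$, and fixed durations such as $T_0$ are rounded up accordingly.

\subsection{Closed vectors}

A \emph{tree} is a finite rooted tree labelled by species, in which each node is either declared a leaf or expanded. An expanded node with label $j$ has $\alpha_l$ children with label $l$, for each $l$, where $\alpha$ is a complex that produces $j$. The \emph{value} of the tree at $z\in(0,\infty)^I$ is the product of the numbers $z_l\wedge1$ over its leaves. Let $\widehat z_i\in(0,1]$ be the largest value of a tree with root $i$.

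If a node has a descendant with the same label, we may replace its subtree by that of the descendant without decreasing the value. It is thus enough to consider trees of height at most $I$, which have at most $\gamma=p^I$ leaves. The map $z\mapsto\widehat z$ is monotone, and
\begin{equation}\label{hat}
\widehat z\ge z\wedge1,\qquad\widehat{\widehat z}=\widehat z,\qquad\widehat{sz}\le s^\gamma\,\widehat z\quad(s\ge1).
\end{equation}
We say that $M$ is \emph{closed} if $\widehat M=M$. In that case $M\le1$, and $M^\alpha\le M_i$ whenever $\alpha$ produces $i$. Finally, if $M$ is closed and $s\ge1$, then
\begin{equation}\label{perturb}
z\wedge1\le sM\ \text{ and }\ z\le z'+\theta M\quad\Longrightarrow\quad\widehat z\le\widehat{z'}+\gamma s^\gamma\theta M .
\end{equation}
To see this, replace $z_l\wedge1$ by $z_l\wedge1\wedge z'_l$ in one leaf after another. Each replacement lowers the value by at most $\theta s^{\gamma}$ times the value at $M$.

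\subsection{A Harnack inequality}

Fix $B\ge1$. The \emph{truncated scheme} is \eqref{graph} with $G$ replaced by $\widetilde G(z)=G(z\wedge B)$. Let $\lambda$ be an upper bound for the $Q_i$ on $[0,B]^I$, and let $\delta'=\dt/(1+\lambda\dt)$. We assume $\dt$ small in terms of $B$; in particular $\delta'\ge\dt/2$. One step reads
\begin{equation}\label{step}
w_i^n=\frac1{1+\lambda\dt}(1+\delta'A_i)^{-1}\Big[w_i^{n-1}+\dt\big(\widetilde G_i(w^n)+\lambda w_i^n\big)\Big],
\end{equation}
and $\widetilde G_i(w)+\lambda w_i\ge P_i(w\wedge B)\ge0$. The right-hand side is a contraction of the nonnegative cone, so there is a unique solution. We assume $\langle w(0)\rangle>0$. Let $w^{\min}$ and $w^{\max}$ be the vectors of minima and maxima over $\T$, and set
\[
W(t)=\widehat{w^{\max}(t)},\qquad V(t)=\widehat{\langle w(t)\rangle}.
\]

\begin{proposition}[Harnack inequality]\label{prop:harnack}
For $s\le t$,
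\begin{equation}\label{growth}
\begin{gathered}
W(t)\le e^{C(t-s)}W(s),\qquad V(t)\ge e^{-C(t-s)}V(s),\\
w^{\max}(t)\le w^{\max}(s)+Ce^{C(t-s)}W(s).
\end{gathered}
\end{equation}
Moreover there is $H_1\ge1$ with the following property. For every $H\ge1$ there is $T=T(H)$ such that $W(0)\le HV(0)$ implies
\begin{equation}\label{harnack}
W(t)\le H_1\,w^{\min}(t),\qquad\forall t\ge T.
\end{equation}
\end{proposition}

For a single linear equation, inequalities of this type are classical, see \cite{Hus}. The point here is that each species is compared with itself, however small it is with respect to the others, and that $H_1$ does not depend on $H$.

\begin{proof}
$(i)$ By \eqref{step}, $w^{\min}$ and $\langle w\rangle$ decrease at most like $e^{-\lambda t}$. With \eqref{hat}, this gives the bound on $V$. Since $\widetilde G_i(w)\le CW_i$, the maximum principle gives
\[
w^{\max}(t)\le w^{\max}(t-\dt)+C\dt\,W(t).
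\]
We apply \eqref{perturb} with $M=W(t)$ and $s=1$, and get $W(t)\le W(t-\dt)+C\dt\,W(t)$. The rest of \eqref{growth} follows.

$(ii)$ By \eqref{step} and \eqref{kernel}, $w^{\min}(t+T_0)\ge c\langle w(t)\rangle$. If $\alpha$ produces $i$, averaging \eqref{step} gives $\langle w_i(t+T_0)\rangle_i\ge c\,(w^{\min}(t)\wedge1)^\alpha$. By induction on $l$, the number $w_i^{\min}(t+(2l+1)T_0)$ is at least $c$ times the value at $\langle w(t)\rangle$ of any tree with root $i$ and height at most $l$, for $l\le I$. Thus
\begin{equation}\label{lower}
w^{\min}(t+T_1)\ge c\,V(t),\qquad T_1=(2I+1)T_0.
\end{equation}

$(iii)$ Let $t'=t+T_0$ and $(N+1)\dt\le\theta\le1$. On $[t,t']$ we have $W\le CW(t)$, and so $\widetilde G_i(w)\le CW_i(t)$. Duhamel's formula on $[t'-\theta,t']$ and \eqref{kernel} give
\[
w^{\max}(t')\le C\theta^{-N}\langle w(t'-\theta)\rangle+C\theta W(t)\le C\theta^{-N}\langle w(t')\rangle+C\theta W(t).
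\]
By \eqref{perturb} with $M=W(t)$, we get $W(t')\le C_\theta V(t')+C\theta W(t)$, where $C$ does not depend on $\theta$. Since $V(t)\le CV(t')$, the ratio $R=\max_iW_i/V_i$ satisfies $R(t')\le C_\theta+C\theta R(t)$. Fix $\theta$ with $C\theta\le1/2$. In view of \eqref{growth}, there is then $H_0$, independent of $H$, such that $R(t)\le H_0$ after a time that depends on $H$. For such $t$, \eqref{growth} and \eqref{lower} give
\[
W(t+T_1)\le CW(t)\le CH_0V(t)\le H_1w^{\min}(t+T_1).\qedhere
\]
\end{proof}

The following consequence requires no entropy.

\begin{theorem}[Persistence of bounded solutions]\label{th:wr}
Let the network be weakly reversible, and fix $B\ge1$ and $s\in(0,1]$. There are $c,T,\delta_0>0$, independent of the meshes, such that for $\dt\le\delta_0$ every solution of \eqref{graph} with $f\le B$ at all times and $\langle f(0)\rangle\ge s$ satisfies $f(t)\ge c$ in all cells for $t\ge T$.
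\end{theorem}

\begin{proof}
Such a solution solves the truncated scheme, and $W(0)\le V(0)/s$. By \eqref{harnack}, $cX_i(t)\le f_i(t)\le CX_i(t)$ for $t\ge T$. Hence the integrals in \eqref{mass} have the form $\kappa_{\alpha\beta}X^\alpha$ with $c\le\kappa_{\alpha\beta}\le C$. Since $X(T)\ge e^{-\lambda T}X(0)$, Proposition \ref{prop:ode} applies.
\end{proof}

\section{Uniform persistence, proof of Theorem \ref{th:pers}}\label{s:pers}

Let $f$ satisfy \eqref{data}, with $a\le m(\T)/2$ without loss of generality. The entropy bound gives $\med f_i(t)\le C$. The Poincar\'e inequality also holds with the median in place of the mean. Applied to $\sqrt{f_i}$, it gives
\begin{equation}\label{tail}
\int f_i\,\mathbf 1_{\{f_i\ge4\med f_i\}}\le C\D\qquad\text{at all times }t>0.
\end{equation}

\subsection{The capacity of the hot cells}

Given a large number $b$, we say that a cell $K$ is \emph{hot} at time $t$ if $\Phi_K(f_K(t))\ge b$, and \emph{warm} if $\Phi_K(f_K(t))>b/2$. We put $\ep=b^{-1}\log b$.

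For a species $i$, a starting time $s$ and a step $\delta\in[\dt/2,\dt]$, define $\zeta_i$ by $\zeta_i(s)=0$ and, at later times,
\begin{equation}\label{zeta}
\zeta_i^n=1\ \text{ in the hot cells},\qquad\zeta_i^n-\zeta_i^{n-1}+\delta A_i\zeta_i^n=0\ \text{ in the other cells}.
\end{equation}
The maximum principle gives $0\le\zeta_i\le1$. The next lemma is a discrete estimate of parabolic capacity, in the spirit of Pierre \cite{Pie}. The use of cutoffs that depend on the solution is inspired by Fischer \cite{F15,F17}.

\begin{lemma}[Capacity estimate]\label{lem:cap}
The mass $\int\rho_i\zeta_i$ is nondecreasing in time. For $b$ large and $t>s$, and with $C$ independent of $b$,
\[
\int\zeta_i(t)\le C\ep\,\big(\H(s)-\H(t)+1\wedge\D(t)\big).
\]
\end{lemma}

\begin{proof}
$(i)$ \emph{The warm cells.} In a warm cell, $\max_jf_j\ge c_0/\ep$. For $b$ large, \eqref{tail} gives $m\{\max_jf_j\ge c_0/(2\ep)\}\le C\ep\D$. Write $e_{KK'}=\sum_je_{j,KK'}$, so that $\sum_{K|K'}\tau_{i,KK'}e_{KK'}\le C\D$ by \eqref{weights}. If an exchange edge $K|K^*$ has a warm end, then either $\max_jf_{j,K^*}\ge c_0/(2\ep)$ or $e_{KK^*}\ge c/\ep$. Using \eqref{weights} and $\H\le E$, we obtain
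\begin{equation}\label{warm}
m\{\text{warm cells}\}\le C\ep\,(1\wedge\D),\qquad\sum_{K|K^*\text{ with a warm end}}\tau_{i,KK^*}\le C\ep\D .
\end{equation}

$(ii)$ \emph{A cutoff.} Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put $\Xi_K=\Theta(\Phi_K/b)$ and $\xi_K^n=\Xi_K(f_K^n)$. The function $\Xi_K$ depends on $K$ only through its compartment. We have $D^2\Phi_K(z)=\operatorname{diag}(\rho_{j,K}/z_j)$, and $\sum_jz_j\log^2z_j\le Cb\log b$ where $\Phi_K\le b$. Hence, as quadratic forms,
\begin{equation}\label{hess}
\nabla\Xi_K\otimes\nabla\Xi_K\le C\ep D^2\Phi_K,\qquad\pm D^2\Xi_K\le C\ep D^2\Phi_K .
\end{equation}
Consider an edge $K|K'$ and the segment $z(\theta)=f_K+\theta(f_{K'}-f_K)$, $0\le\theta\le1$. Set
\[
y_j(\theta)=\partial_j\Xi_K(z(\theta))\,(f_{j,K'}-f_{j,K}),\qquad \psi(\theta)=D^2\Phi_K(z(\theta))[z',z'].
\]
Then $\int_0^1\psi\le Ce_{KK'}$, and \eqref{hess} gives $y_j^2\le C\ep\psi$ and $|y_j'|\le C\ep\psi$. Therefore
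\begin{equation}\label{edge}
\int_0^1|y_j|\,d\theta\le C\sqrt{\ep e_{KK'}},\qquad\max y_j-\min y_j\le C\ep e_{KK'}.
\end{equation}
On an edge inside a compartment, $\xi_{K'}-\xi_K=\sum_j\int_0^1y_j$. On an exchange edge, $\xi_{K'}-\xi_K$ is bounded, and vanishes unless one end is warm. By \eqref{warm} and \eqref{edge},
\begin{equation}\label{xi1}
|\xi^n|_i^2\le C\ep\D^n .
\end{equation}

$(iii)$ \emph{The evolution of the cutoff.} We claim that, for every $g:\T\to[0,1]$,
\begin{equation}\label{xi2}
\frac1{\dt}\int\rho_i\,g\,(\xi^{n-1}-\xi^n)\le C\ep\D^n+C\sqrt{\ep\D^n}\;|g|_i .
\end{equation}
By \eqref{hess}, the function $C\ep\Phi_K-\Xi_K$ is convex. With \eqref{graph}, this gives
\[
\frac{\xi^{n-1}-\xi^n}{\dt}\le\frac{C\ep}{\dt}\sum_j\rho_j\,\phi(f_j^{n-1},f_j^n)-\nabla\Xi(f^n)\cdot G(f^n)+\sum_j\partial_j\Xi(f^n)\,A_jf_j^n .
\]
The first term contributes at most $C\ep\D^n$. So does the second, by \eqref{reac} and because $\partial_j\Xi=b^{-1}\Theta'\rho_j\log f_j$. We sum the third term edge by edge. An edge inside a compartment contributes, for each $j$, at most
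\[
C\tau_{i,KK'}\,|g_Ky_j(0)-g_{K'}y_j(1)|\le C\tau_{i,KK'}\big(|g_K-g_{K'}|\sqrt{\ep e_{KK'}}+\ep e_{KK'}\big),
\]
by \eqref{edge}. An end $K$ of an exchange edge contributes nothing unless it is warm. If it is, it contributes at most $C\tau_{i,KK'}|y_j(0)|\le C\tau_{i,KK'}(1+\ep e_{KK'})$. Now \eqref{xi2} follows from \eqref{warm} and the Cauchy-Schwarz inequality.

$(iv)$ \emph{Conclusion.} Omit the index of $\zeta_i$, and let $J^n=\zeta^n-\zeta^{n-1}+\delta A_i\zeta^n$. This function is nonnegative and is supported in the hot cells, where $\zeta^n=\xi^n=1$. So the mass is nondecreasing and, summing over the steps in $(s,t]$,
\[
\mathcal Z:=\int\rho_i\zeta(t)=\sum_n\int\rho_iJ^n=\sum_n\int\rho_iJ^n\zeta^n\ge\delta\sum_n|\zeta^n|_i^2 .
\]
We also have $\mathcal Z=\sum_n\int\rho_iJ^n\xi^n$, and a summation by parts in time gives
\[
\mathcal Z\le\int\rho_i\xi(t)+\sum_n\int\rho_i\zeta^{n-1}(\xi^{n-1}-\xi^n)+\delta\sum_n|\zeta^n|_i|\xi^n|_i .
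\]
Let $\Delta=\H(s)-\H(t)=\sum_n\dt\,\D^n$. By \eqref{warm}, \eqref{xi1} and \eqref{xi2},
\[
\mathcal Z\le C\ep\,(1\wedge\D(t))+C\ep\Delta+C\sqrt{\ep\Delta\mathcal Z},
\]
and Young's inequality ends the proof.
\end{proof}

In particular $\int\zeta_i\le C\ep(E+1)$ at all times. Let $c_1>0$ be such that $m(\mathcal U)\ge a$ implies $\langle\mathbf 1_{\mathcal U}\rangle_i\ge c_1$ for all $i$. We now fix $b$ so large that we always have
\begin{equation}\label{choice}
\langle\zeta_i\rangle_i\le c_1/2,\qquad m\{\zeta_i>c_1/4\}<m(\T)/2 .
\end{equation}
We then fix $B\ge4$ such that $B\ge4\med f_i$ at all times and $f\le B$ in all the cells that are not hot. We use Section \ref{s:bounded} with this value of $B$. From now on the constants may depend on $b$ and $B$.

\subsection{Two comparison estimates}

The first estimate excludes extinction in finite time.

\begin{lemma}[Survival]\label{lem:surv}
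If $m\{f_i(s)\ge\theta\}\ge a$, then $\langle f_i(t)\rangle_i\ge c\,\theta e^{-\lambda(t-s)}$ for $t\ge s$, and $\med f_i(t)\ge c\,\theta e^{-\lambda(t-s)}$ for $t\ge s+T_0$.
\end{lemma}

\begin{proof}
Let $\mathcal U=\{f_i(s)\ge\theta\}$, count the steps from time $s$, and put $g^n=(1+\lambda\dt)^nf_i^n$. Outside the hot cells, $g^n-g^{n-1}+\delta'A_ig^n\ge0$. Take $\delta=\delta'$ in \eqref{zeta}. The function $\theta\big((1+\delta'A_i)^{-n}\mathbf 1_{\mathcal U}-\zeta_i^n\big)$ solves the corresponding equation outside the hot cells, and is nonpositive in them. By the maximum principle it lies below $g^n$. Both claims follow from \eqref{kernel} and \eqref{choice}.
\end{proof}

The second estimate measures deficits in relative terms and excesses in absolute terms. For a closed vector $M$, set
\[
\mathsf d_M(z,z')=\sum_j\Big(\frac{(z_j-z_j')_+}{M_j}+(z_j'-z_j)_+\Big).
\]

\begin{lemma}[Shadowing]\label{lem:shadow}
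Fix $C_0,T_*\ge1$, and let $\dt$ be small. Let $M$ be closed, and let $w\le C_0M$ solve the truncated scheme on $[s,t]$, with $0<t-s\le T_*$. Then, with $C$ independent of $M$,
\begin{equation}\label{sh1}
\int\mathsf d_M(w,f)(t)\le C\Big(\int\mathsf d_M(w,f)(s)+\H(s)-\H(t)+\D(t)\Big).
\end{equation}
If $w'$ is another solution of the truncated scheme, then
\begin{equation}\label{sh2}
\int\mathsf d_M(w,w')(t)\le C\int\mathsf d_M(w,w')(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le z\le C_0M$ and $z'\ge0$. Since $M\le1$, we have $|\widetilde G_i(z)-\widetilde G_i(z')|\le C\mathsf d_M(z,z')$. We claim that
\begin{equation}\label{lip}
z_i\ge z_i'\quad\Longrightarrow\quad\widetilde G_i(z)-\widetilde G_i(z')\le CM_i\,\mathsf d_M(z,z').
\end{equation}
It suffices to consider $z,z'\le B$. If $\alpha$ produces $i$, then
\[
z^\alpha-(z')^\alpha\le z^\alpha-(z\wedge z')^\alpha\le CM^\alpha\sum_j\frac{(z_j-z_j')_+}{M_j},
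\]
and $M^\alpha\le M_i$. Moreover $z_i'Q_i(z')-z_iQ_i(z)\le z_i(Q_i(z')-Q_i(z))\le CM_i\sum_j(z_j'-z_j)_+$. This proves \eqref{lip}.

We use Kato's inequality in the following form. If $(g^n-g^{n-1})/\dt+A_ig^n\le\varphi$ on $\{g^n>0\}$, then summing over this set gives
\[
\int\rho_ig_+^n\le\int\rho_ig_+^{n-1}+\dt\int\rho_i\,\varphi\,\mathbf 1_{\{g^n>0\}}.
\]
We apply it to $(w_i-w_i')/M_i$ and to $w_i'-w_i$. With \eqref{lip} and Gronwall's lemma, this gives \eqref{sh2}.

For \eqref{sh1}, take $\delta=\dt$ in \eqref{zeta} and set
\[
g_i=\frac{w_i-f_i}{M_i}-C_0\zeta_i,\qquad \bar g_i=f_i\wedge2B-w_i-2B\zeta_i .
\]
Both functions are nonpositive in the hot cells. In the other cells we have $f\le B$, $G(f)=\widetilde G(f)$, and
\[
\mathsf d_M(w,f)\le\sum_j\big((g_j)_++(\bar g_j)_++C\zeta_j\big).
\]
By \eqref{lip}, Kato's inequality applies to $g_i$ with $\varphi=C\mathsf d_M(w,f)$. For $\bar g_i$, the truncation at $2B$ adds to this $\varphi$, in a cell $K$ that is not hot, the term
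\[
\frac{(f_{i,K}^{n-1}-2B)_+}{\dt}+\frac1{\rho_{i,K}m_K}\sum_{K'}\tau_{i,KK'}(f^n_{i,K'}-2B)_+ .
\]
Now $f_{i,K}^n\le B$, and $(\theta-2B)_+\le C(\sqrt\theta-\sqrt{\theta'})^2$ whenever $\theta'\le B$. By \eqref{diss}, the integral of the additional term is thus at most $C\D^n$. The quantity $Y^n=\sum_i\int\rho_i\big((g_i^n)_++(\bar g_i^n)_+\big)$ therefore satisfies
\[
Y^n\le Y^{n-1}+C\dt\Big(Y^n+\D^n+\sum_j\int\zeta_j(t)\Big).
\]
At time $s$ it is at most $C\int\mathsf d_M(w,f)$. At time $t$, we have $\int\mathsf d_M(w,f)\le CY+C\sum_j\int\zeta_j+C\D$, by \eqref{tail}. Gronwall's lemma and Lemma \ref{lem:cap} give \eqref{sh1}.
\end{proof}

\subsection{A chain of bounded solutions}

We first choose the constants. Let $c_2\in(0,1]$ be such that $m(\mathcal U)\ge m(\T)/2$ implies $\langle\mathbf 1_{\mathcal U}\rangle_i\ge c_2$ for all $i$. With $H_1$ from Proposition \ref{prop:harnack}, put
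\[
H_2=\max(1/c_2,2H_1)^\gamma,\qquad T=\max\big(T_0,\,T(B^\gamma H_2)\big).
\]
The constants below may depend on $T$. A threshold $\epsilon_*>0$ will be chosen small in terms of them, and $\delta_0$ is chosen last.

For $k\ge0$, let $t_k$ minimize $\D$ among the times in $((2k+1)T,(2k+2)T]$. Then $T\le t_{k+1}-t_k\le3T$, and the numbers
\[
\epsilon_k=\D(t_k)+\D(t_{k+1})+\H(t_k)-\H(t_{k+1})
\]
satisfy $\sum_k\epsilon_k\le3E$. Put $\eta_k=1\wedge\min_i\med f_i(t_k)$. Lemma \ref{lem:surv} gives
\begin{equation}\label{crude}
\eta_0\ge c\,\eta,\qquad\eta_{k+1}\ge c\,\eta_k .
\end{equation}
The following lemma removes the loss in \eqref{crude} as long as little entropy is dissipated.

\begin{lemma}\label{lem:run}
There is $\epsilon_*>0$ such that, if $\epsilon_k\le\epsilon_*$ for $k_0\le k\le k_1$, then $\eta_{k_1+1}\ge c\,\eta_{k_0}^{q_0}$. The constants $c$ and $q_0\ge1$ do not depend on $k_0$ and $k_1$.
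\end{lemma}

\begin{proof}
For $k\ge k_0$, let $w^k$ solve the truncated scheme from time $t_k$, with
\[
w^k(t_k)=f(t_k)\wedge BM^k .
\]
The closed vectors $M^k$ are defined recursively by $M^k=\widehat{z^k}$, where
\[
z^{k_0}=\med f(t_{k_0}),\qquad z^{k+1}=\med f(t_{k+1})\vee(w^k)^{\max}(t_{k+1}).
\]
We denote by $V^k,W^k$ the vectors associated with $w^k$ in Proposition \ref{prop:harnack}. Since $BM^k\ge4\med f(t_k)$, the choice of $c_2$ and \eqref{tail} give
\begin{equation}\label{start}
\langle w^k(t_k)\rangle\ge c_2\med f(t_k),\qquad\int\mathsf d_{M^k}(w^k,f)(t_k)\le C\D(t_k).
\end{equation}

$(i)$ \emph{The Harnack inequality propagates.} We show by induction that
\begin{equation}\label{tame}
M^k\le H_2V^k(t_k),\qquad k_0\le k\le k_1+1.
\end{equation}
For $k=k_0$ this follows from \eqref{start} and \eqref{hat}. Assume that it holds for some $k\le k_1$. Then $W^k(t_k)\le B^\gamma M^k\le B^\gamma H_2V^k(t_k)$. By Proposition \ref{prop:harnack} and $W^k\ge V^k$,
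\begin{equation}\label{two}
w^k\le CM^k\ \text{ on }[t_k,t_k+4T],\qquad w^k\ge c\,M^k\ \text{ on }[t_k+T,t_k+4T].
\end{equation}
By \eqref{sh1} and \eqref{start},
\begin{equation}\label{close}
\int\mathsf d_{M^k}(w^k,f)(t_{k+1})\le C\epsilon_k .
\end{equation}

We claim that the same bound holds with $w^{k+1}$ in place of $f$. At time $t_{k+1}$ we have $w^{k+1}\le f$ and
\[
(w_j^k-w_j^{k+1})_+\le(w_j^k-f_j)_++(w_j^k-BM_j^{k+1})_+ .
\]
The last term vanishes if $(w_j^k)^{\max}\le B$. Otherwise $M_j^{k+1}=1$, and $M_j^k\ge c$ by \eqref{two}. In this case \eqref{close} and \eqref{tail} give
\[
\int(w_j^k-B)_+\le\int(w_j^k-f_j)_++\int(f_j-B)_+\le C\epsilon_kM_j^k .
\]
This proves the claim. By \eqref{sh2}, the bound $\int\mathsf d_{M^k}(w^k,w^{k+1})\le C\epsilon_k$ then holds on the whole of $[t_{k+1},t_{k+1}+T]$. With the lower bound in \eqref{two}, we get
\begin{equation}\label{jump}
\langle w^{k+1}\rangle\ge(1-C\epsilon_k)\langle w^k\rangle\qquad\text{on }[t_{k+1},t_{k+1}+T].
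\end{equation}
Choose $\epsilon_*$ with $C\epsilon_*\le1/2$. By \eqref{jump} and \eqref{harnack}, $\langle w^{k+1}(t_{k+1})\rangle\ge W^k(t_{k+1})/(2H_1)$. Together with \eqref{start}, this gives
\[
z^{k+1}\wedge1\le\max(1/c_2,2H_1)\,\langle w^{k+1}(t_{k+1})\rangle .
\]
Thus \eqref{tame} holds for $k+1$, by \eqref{hat}.

$(ii)$ \emph{The masses of the chain.} Let $X_i(t)=\int\rho_iw_i^k(t)$ for $t\in(t_k+T,t_{k+1}+T]$ and $k_0\le k\le k_1$. At the starting time $t_{k_0}+T$, use $w^{k_0}$. On each of these intervals, \eqref{two} shows that $w_i^k\wedge B$, $X_i$ and $M_i^k$ are comparable. Hence
\[
\int k_{\alpha\beta}(w^k\wedge B)^\alpha=\kappa_{\alpha\beta}X^\alpha,\qquad c\le\kappa_{\alpha\beta}\le C.
\]
The masses of $w^k$ obey \eqref{mass} with these integrals. When we pass from $w^k$ to $w^{k+1}$, they are multiplied by at least $e^{-2C\epsilon_k}$, by \eqref{jump}. Since $X\le C$ and $\sum\epsilon_k\le3E$, Proposition \ref{prop:ode} applies. The initial value is at least $cM^{k_0}\ge c\,\eta_{k_0}$, and we obtain $M^{k_1}\ge c\,\eta_{k_0}^{q_0}$.

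$(iii)$ \emph{Back to the solution.} By \eqref{two}, $w^{k_1}(t_{k_1+1})\ge c_3M^{k_1}$ for some $c_3>0$. By \eqref{close}, the set where $f_j(t_{k_1+1})<c_3M_j^{k_1}/2$ has measure at most $C\epsilon_*$, which is less than $m(\T)/2$ if $\epsilon_*$ is small. Therefore $\med f(t_{k_1+1})\ge c_3M^{k_1}/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:pers}]
At most $l=\lfloor3E/\epsilon_*\rfloor$ indices satisfy $\epsilon_k>\epsilon_*$. For any $k$, the set $\{0,\dots,k-1\}$ thus splits into at most $l$ such indices and at most $l+1$ intervals to which Lemma \ref{lem:run} applies. We use \eqref{crude} for the former and the lemma for the latter. This gives $\eta_k\ge c\,\eta^q$ for all $k$, with $q=q_0^{\,l+1}$. Finally, Lemma \ref{lem:surv} gives $\langle f\rangle\ge c\,\eta_k$ on $[t_k,t_{k+1}]$ and $\langle f\rangle\ge c\,\eta$ on $[0,t_0]$.
\end{proof}

\end{document}
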